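\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{propo}{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\CH}{\mathbb{CH}^2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The optimal pinching constant in Ville's inequality]{One quarter is the optimal pinching constant in Ville's signature inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ville, closed oriented $4$-manifolds with sectional curvature in $[-1,-\frac14]$ satisfy $\chi\geq 3|\sigma|$. It is proved that the constant $\frac14$ cannot be lowered, although in positive curvature it can. For every $\eps\in(0,\frac14)$ there are infinitely many closed $4$-manifolds with curvature in $[-1,-\frac14+\eps]$ and $\sigma/\chi\geq\frac13+\eps^{C/\eps}$, where $C$ is an absolute constant.
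\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background}
A Riemannian manifold is \emph{negatively $\delta$-pinched} if, after rescaling, $-1\leq\sec\leq-\delta$, and \emph{positively $\delta$-pinched} if, after rescaling, $\delta\leq\sec\leq1$. Here $0<\delta\leq1$. A closed oriented $4$-manifold of either kind has positive Euler characteristic $\chi$ \cite{Chern}. The geography problem for pinched manifolds, studied by Bettiol, Kummer and Mendes in \cite{BKM}, asks which values the signature $\sigma$ can then take.

The central result in negative curvature is due to Ville \cite{V1}: every closed oriented negatively $\frac14$-pinched $4$-manifold satisfies the Miyaoka--Yau inequality
\begin{equation}\label{MY}\chi\geq3|\sigma|.\end{equation}
Compact quotients of the complex hyperbolic plane $\CH$ are $\frac14$-pinched and have $\chi=3\sigma$, so the coefficient $3$ is optimal.

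These examples do not decide whether the constant $\frac14$ is optimal. Indeed, in positive curvature $\mathbb{CP}^2$ is extremal in exactly the same way, and there $\frac14$ is \emph{not} optimal: (\ref{MY}) continues to hold for $\delta\geq\frac4{19}$ by \cite{V2}, and for $\delta\geq1/(1+3\sqrt3)$ by \cite{BKM}. This agrees with the general fact that no new simply connected manifolds appear just below positive quarter pinching \cite{PT}.

To state the question in negative curvature, put
\[\rho(\delta):=\sup\frac{|\sigma(M)|}{\chi(M)},\]
where $M$ runs over closed oriented negatively $\delta$-pinched $4$-manifolds. Theorem A of \cite{BKM} bounds $\rho$ by an explicit continuous function. In particular
\begin{equation}\label{Upper}\rho(\delta)\leq\frac{8(1-\delta)^2}{24\delta^2-12\delta+15},\qquad 0.22\leq\delta\leq1.\end{equation}
The right hand side equals $\frac13$ at $\delta=\frac14$ and is larger to the left of this point. However, (\ref{Upper}) is obtained by estimating curvature tensors one point at a time. It leaves open whether $\rho$ itself stays equal to $\frac13$ on an interval to the left of $\frac14$.

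\subsection*{Main results}
We show that it does not. The main work is the construction of a metric on one plane bundle. Let $\Sigma$ be a closed hyperbolic surface. Its tangent bundle carries a complex hyperbolic metric in which the zero section is totally geodesic and Lagrangian. The quotient $E=T\Sigma/\pm1$ is again a plane bundle over $\Sigma$, and it inherits a metric $g_{\mathbb C}$ with cone angle $\pi$ along $\Sigma$. This singularity can be removed with an arbitrarily small loss of pinching (Prop.~\ref{Tube}).

\begin{propo}
There is an absolute constant $C_1$ with the following property. For every $\eps\in(0,\frac14)$ there is a smooth metric on $E$ which satisfies
\[-4-\eps\leq\sec\leq-1+\eps\]
and coincides with $g_{\mathbb C}$ outside the disc bundle of radius $C_1\eps^{-1}\log\eps^{-1}$.
\end{propo}

Inserting this metric into the quotient of an arithmetic complex hyperbolic surface by complex conjugation, we obtain the following (Thm.~\ref{Main}).

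\begin{theo}
There is an absolute constant $C$ such that for every $\eps\in(0,\frac14)$ there are closed connected oriented negatively $(\frac14-\eps)$-pinched $4$-manifolds $Y$, of arbitrarily large Euler characteristic, with
\[\frac{\sigma(Y)}{\chi(Y)}\geq\frac13+\eps^{C/\eps}.\]
\end{theo}

\subsection*{Applications}
Together with Ville's theorem, this determines exactly when pinching implies (\ref{MY}): the inequality holds for all closed oriented negatively $\delta$-pinched $4$-manifolds if and only if $\delta\geq\frac14$ (Cor.~\ref{Threshold}). Quantitatively,
\[\eps^{C/\eps}\leq\rho\big(\tfrac14-\eps\big)-\tfrac13\leq O(\eps).\]
We do not determine the true order of the middle term.

The theorem also gives almost quarter pinched manifolds whose real cohomology ring alone keeps them a definite distance away from quarter pinching, uniformly over all finite covers (Cor.~\ref{Ring}).

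\subsection*{Previous results}
Changing a cone angle across a wide tube is the idea of Gromov and Thurston \cite{GT}. Farrell and Jones \cite{FJ} constructed almost quarter pinched metrics on exotic complex hyperbolic manifolds of higher dimension.

The closest work to ours is that of Minemyer \cite{M2}. He constructs almost quarter pinched metrics on the Stover--Toledo covers \cite{ST}, which are branched along totally geodesic \emph{complex} hypersurfaces. These manifolds are K\"ahler, so they satisfy $\chi\geq3\sigma$, and what excludes quarter pinching for them is the rigidity theorem of Hern\'andez \cite{Her} and Yau--Zheng \cite{YZ}. We use his idea of varying the Heisenberg structure constant slowly. Our Prop.~\ref{Models}(ii) is the $4$-dimensional limiting case of his pinching lemma.

Polar coordinates around a \emph{real} plane in $\CH$ were studied by Minemyer in \cite{M1}, in order to put a negatively curved metric on the complement of a real surface. Quotients of complex surfaces by conjugation go back to Kuiper and Massey \cite{Ku}, \cite{Ma}. For the Cartwright--Steger ball quotient they are studied in \cite{SS}.

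By Anderson \cite{An}, every plane bundle over $\Sigma$ has a complete metric of pinched negative curvature. This is not enough for us, because we need the constant $\frac14$. In \cite{GT} and \cite{M2} the metric near the branch locus can be taken locally symmetric. We use instead a metric that is exactly quarter pinched but not locally symmetric (Prop.~\ref{Core}). In it two directions expand at rate $2$, whereas in $\CH$ only one does, so an additional transition is required.

For general aspherical $4$-manifolds, (\ref{MY}) was conjectured by Edmonds \cite{Ed}. Capovilla \cite{Cap} has announced aspherical examples with $\chi=\sigma$. Their fundamental groups contain $\mathbb Z^2$, so they have no metric of negative curvature. We do not use them.

\subsection*{Contents of the paper}
Section \ref{SecTubes} introduces a class of metrics on $E$ depending on three functions of the radius, and expresses their curvature through nine numbers. Section \ref{SecModels} exhibits three families of such numbers for which the curvature is exactly quarter pinched. In Section \ref{SecNeck} we write down a metric that follows the three families in turn. Section \ref{SecClosed} constructs the closed manifolds and computes their invariants.

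\subsection*{Notation}
The curvature of $\CH$ is normalized to lie in $[-4,-1]$, and $J$ denotes its complex structure. Hyperbolic surfaces have curvature $-1$ and need not be connected or orientable. The triple $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$. Constants implied by $O(\cdot)$ are absolute.

\section{Metrics on tubes around a surface}\label{SecTubes}

In this section we describe the metrics that will be used and compute their curvature. Both the singular complex hyperbolic metric and its smooth replacement belong to this class.

\subsection{Polar coordinates}
Let $\Sigma$ be a closed hyperbolic surface and let $\pi\colon U\Sigma\to\Sigma$ be its unit tangent bundle. For $v\in U\Sigma$ choose locally a unit vector $v^\perp$ orthogonal to $v$. The $1$-forms
\[\alpha=\langle d\pi,v\rangle,\qquad\beta=\langle d\pi,v^\perp\rangle,\qquad\theta=\langle\nabla v,v^\perp\rangle\]
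satisfy the structure equations
\begin{equation}\label{Structure}d\alpha=-\beta\wedge\theta,\qquad d\beta=-\theta\wedge\alpha,\qquad d\theta=\alpha\wedge\beta.\end{equation}
Their squares do not depend on the choice of $v^\perp$ and are invariant under $v\mapsto-v$. Hence $\alpha^2,\beta^2,\theta^2$ are globally defined on $P\Sigma:=U\Sigma/\pm1$.

Let $E\to\Sigma$ be the plane bundle of trace-free symmetric endomorphisms of $T\Sigma$, normed so that its unit vectors are the reflections. Write $s_v$ for the reflection fixing $v$. The map $\pm rv\mapsto rs_v$ is a homeomorphism $T\Sigma/\pm1\to E$, and it is a diffeomorphism away from the zero section. Thus $E\setminus\Sigma=(0,\infty)\times P\Sigma$. Since the map doubles angles, the angular form of the induced connection on $E$ is $2\theta$.

\begin{definition}
A \emph{tube metric} is a metric on $E\setminus\Sigma$ of the form
\[dr^2+a_1(r)^2\alpha^2+a_2(r)^2\beta^2+a_3(r)^2\theta^2,\]
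where $a_1,a_2,a_3$ are smooth positive functions on $(0,\infty)$.
\end{definition}

\begin{example}\label{ExCH}
Let $g_{\mathbb C}$ be the tube metric with
\[(a_1,a_2,a_3)=(\cosh2r,\ \cosh r,\ \sinh r).\]
Suppose that $\Sigma$ is a totally geodesic Lagrangian surface in a complete complex hyperbolic surface $X$. Then the map $(r,v)\mapsto\exp(rJv)$ pulls the metric of $X$ back to the lift of $g_{\mathbb C}$ to $(0,\infty)\times U\Sigma$.

Indeed, along the geodesic with initial velocity $Jv$ the curvature is $-4$ in the direction of $v$ and $-1$ in the directions of $v^\perp$ and $Jv^\perp$, all three being extended by parallel transport. A tangent vector to $U\Sigma$ with components $\alpha,\beta,\theta$ gives the Jacobi field with $Z(0)=\alpha v+\beta v^\perp$ and $Z'(0)=\theta Jv^\perp$, namely
\[Z(r)=\alpha\cosh(2r)\,v+\beta\cosh(r)\,v^\perp+\theta\sinh(r)\,Jv^\perp.\]
\end{example}

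\begin{example}\label{ExCore}
Let $g_0$ be the tube metric with
\[(a_1,a_2,a_3)=(\cosh2r,\ \cosh2r,\ 2\sinh r).\]
It can be written as
\[g_0=\cosh^2(2r)\,\pi^*g_\Sigma+\big(dr^2+\sinh^2(r)\,(2\theta)^2\big).\]
The second summand is the hyperbolic metric on the fibres of $E$ in normal coordinates, and $\cosh2r$ is a smooth function of $r^2$. Hence $g_0$ extends to a smooth metric on all of $E$.
\end{example}

\subsection{Curvature}
To a tube metric we associate the functions
\begin{equation}\label{Data}h_i=\frac{a_i'}{a_i},\qquad n_1=\frac{a_1}{a_2a_3},\qquad n_2=\frac{a_2}{a_3a_1},\qquad n_3=-\frac{a_3}{a_1a_2}.\end{equation}
We call $z(r)=(h,h',n)\in\mathbb R^9$ the \emph{data} of the metric at radius $r$. It is convenient to define curvature for any nine numbers, whether or not they come from a metric.

\begin{definition}\label{DefQ}
For $z=(h,h',n)\in\mathbb R^9$ put $\mu_i=\frac12(n_j+n_k-n_i)$ and
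\begin{equation}\label{PSM}\begin{aligned}
P_i&=-h_i'-h_i^2,\\
S_i&=-h_jh_k-\mu_j\mu_k+n_i\mu_i,\\
M_i&=n_ih_i-\mu_jh_k-\mu_kh_j.\end{aligned}\end{equation}
On the compact set
\[G=\Big\{(x,y)\in\mathbb R^3\times\mathbb R^3\ \Big|\ |x|^2+|y|^2=1,\ \sum x_iy_i=0\Big\}\]
define
\[Q_z(x,y)=\sum_{i=1}^3\big(P_ix_i^2+2M_ix_iy_i+S_iy_i^2\big).\]
We say that $z$ is \emph{admissible} if $-4\leq Q_z\leq-1$ on $G$.
\end{definition}

\begin{proposition}\label{Curvature}
The sectional curvatures of a tube metric at radius $r$ are the values of $Q_{z(r)}$ on $G$.
\end{proposition}
\begin{proof}
Let $e_0,\dots,e_3$ be the orthonormal frame dual to $dr,a_1\alpha,a_2\beta,a_3\theta$. By (\ref{Structure}),
\[[e_0,e_i]=-h_ie_i,\qquad[e_j,e_k]=n_ie_i.\]
The Levi-Civita connection is given by $\nabla_{e_0}e_0=\nabla_{e_0}e_i=0$ and
\[\nabla_{e_i}e_0=h_ie_i,\quad\nabla_{e_i}e_i=-h_ie_0,\quad\nabla_{e_i}e_j=\mu_ie_k,\quad\nabla_{e_i}e_k=-\mu_ie_j.\]
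Indeed, this connection is metric, and it is torsion free because $\mu_j+\mu_k=n_i$. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ we find
\[\langle R(e_i,e_0)e_0,e_i\rangle=P_i,\quad\langle R(e_j,e_k)e_k,e_j\rangle=S_i,\quad R(e_j,e_k)e_0=-M_ie_i.\]

Changing the signs of two of $e_1,e_2,e_3$ preserves the bracket relations, and hence the components of $R$. These sign changes act on the three planes $\langle e_0\wedge e_i,\,e_j\wedge e_k\rangle$ by three different characters. So the curvature operator is block diagonal, with blocks $\left(\begin{smallmatrix}P_i&M_i\\M_i&S_i\end{smallmatrix}\right)$. Finally, the bivector $\sum(x_i\,e_0\wedge e_i+y_i\,e_j\wedge e_k)$ is decomposable and of unit length exactly when $(x,y)\in G$.
\end{proof}

\begin{remark}\label{Thorpe}
Since $\sum x_iy_i=0$ on $G$, adding the same number to $M_1,M_2,M_3$ does not change $Q_z$. This is Thorpe's trick \cite{Th}. We will use different numbers for the upper and the lower bound.
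\end{remark}

\section{Quarter pinched models}\label{SecModels}

In this section we find three families of admissible data. The first will be used near $\Sigma$, and the other two far from it.

\begin{proposition}\label{Core}
The metric $g_0$ of Example \ref{ExCore} satisfies $-4\leq\sec\leq-1$.
\end{proposition}
\begin{proof}
By continuity it suffices to treat $r>0$. Put $t=\cosh2r\geq1$ and $\nu=2t^{-2}\sinh r$. Then
\[h_1=h_2=2\tanh2r,\quad h_3=\coth r,\quad n_1=n_2=\frac1{2\sinh r},\quad n_3=-\nu,\]
so that $\mu_1=\mu_2=-\nu/2$ and $\mu_3=n_1+\nu/2$. We have
\[h_1h_3=2+\frac2t,\qquad h_1^2=4-\frac4{t^2},\qquad\nu n_1=\frac1{t^2}.\]
Now (\ref{PSM}) gives $P=(-4,-4,-1)$ and
\[S_1=S_2=-2-\frac2t+\frac{\nu^2}4,\qquad S_3=-4+\frac3{t^2}-\frac{3\nu^2}4,\]
\[M_3=\nu(h_1-h_3),\qquad M_1=M_2=-\tfrac12M_3.\]
Since $0\leq\nu^2/4=(t-1)/(2t^4)\leq(t-1)/t^3\leq(t-1)/t$, it follows that
\begin{equation}\label{SBounds}-4\leq S_1\leq-1-\frac3t,\qquad-4+\frac3{t^3}\leq S_3\leq-1.\end{equation}
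Put $m=M_3-M_1=3t^{-3}(t-2)\cosh r$. As $|t-2|\leq t$ and $\cosh^2r=(t+1)/2\leq t$, we have
\begin{equation}\label{MBound}m^2\leq9/t^3.\end{equation}

Using Remark \ref{Thorpe}, replace $(M_1,M_2,M_3)$ by $(0,0,m)$. On $G$ we get
\[Q_z+4=(S_1+4)(y_1^2+y_2^2)+\big(3x_3^2+2mx_3y_3+(S_3+4)y_3^2\big).\]
This is non-negative, because $S_1+4\geq0$ and $3(S_3+4)\geq9/t^3\geq m^2$ by (\ref{SBounds}) and (\ref{MBound}).

Replacing $(M_1,M_2,M_3)$ by $(-m,-m,0)$ instead, we get
\[-1-Q_z=\sum_{i=1,2}\big(3x_i^2+2mx_iy_i+(-1-S_1)y_i^2\big)+(-1-S_3)y_3^2.\]
This is non-negative, because $-1-S_3\geq0$ and $3(-1-S_1)\geq9/t\geq m^2$.
\end{proof}

As $r\to\infty$, the data of $g_0$ tend to $h=(2,2,1)$, $h'=n=0$. Those of $g_{\mathbb C}$ tend to $h=(2,1,1)$, $h'=0$, $n=(2,0,0)$. These two limits are joined by a path of admissible data, along which first $h_2$ decreases and then $n_1$ increases.

\begin{proposition}\label{Models}
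The following data are admissible:
\begin{enumerate}[label=(\roman*)]
\item $h=(2,2-u,1)$, $h'=(0,-u(1-u),0)$, $n=0$, for $0\leq u\leq1$;
\item $h=(2,1,1)$, $h'=0$, $n=(2s,0,0)$, for $0\leq s\leq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Here $M=0$ and
\[P=-(4,\ 4-5u+2u^2,\ 1),\qquad S=-(2-u,\ 2,\ 4-2u).\]
The polynomial $4-5u+2u^2$ decreases from $4$ to $1$ on $[0,1]$. So all six numbers lie in $[-4,-1]$.

(ii) Here $\mu=(-s,s,s)$, and
\[P=(-4,-1,-1),\quad S=(-1-3s^2,\,s^2-2,\,s^2-2),\quad M=(2s,-s,-s).\]
Replacing $M$ first by $(3s,0,0)$ and then by $(0,-3s,-3s)$, we obtain on $G$
\begin{align*}
-1-Q_z&=3(x_1-sy_1)^2+(1-s^2)(y_2^2+y_3^2),\\
Q_z+4&=3(1-s^2)y_1^2+\sum_{i=2,3}\big(3(x_i-sy_i)^2+2(1-s^2)y_i^2\big).
\end{align*}
Both right hand sides are non-negative.
\end{proof}

\section{Removing the cone singularity}\label{SecNeck}

The data of a metric cannot move freely along the path of Prop.~\ref{Models}, because they obey
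\[n_1'=(h_1-h_2-h_3)\,n_1.\]
Along the family (ii) the right hand side vanishes. To make $n_1$ grow we have to leave this family slightly and stay near it for a long time. We now do this explicitly.

\begin{proposition}\label{Tube}
There is an absolute constant $C_1$ such that for every $\eps\in(0,\frac14)$ and every closed hyperbolic surface $\Sigma$ there is a smooth metric on $E$ which satisfies $-4-\eps\leq\sec\leq-1+\eps$ and equals $g_{\mathbb C}$ for $r\geq C_1\eps^{-1}\log\eps^{-1}$.
\end{proposition}
\begin{proof}
Fix once and for all a smooth $\phi\colon\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $0<\eta\leq\frac1{10}$ put
\[\ell=\log\eta^{-1},\qquad T=\ell/\eta,\qquad w(r)=1+\eta^2\phi(r)e^r,\qquad\psi(r)=\phi(r/T).\]
Note that $2<\ell<T$. Let $g$ be the tube metric with
\begin{equation}\label{Metric}a_1=\cosh2r,\qquad a_2=\Big(\frac{\cosh2r}w\Big)^{1-\psi}(\cosh r)^\psi,\qquad a_3=2^{1-\psi}\sinh r.\end{equation}
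For $r\leq1$ we have $g=g_0$, so $g$ extends smoothly to $E$. For $r\geq2T$ we have $g=g_{\mathbb C}$. In both ranges $-4\leq\sec\leq-1$.

Let $\mathcal A\subset\mathbb R^9$ consist of the data of $g_0$ at all radii $r\geq1$, together with the two families of Prop.~\ref{Models}. It is a bounded set of admissible data, independent of $\eta$. We claim that for $1\leq r\leq2T$ the data of $g$ lie within $O(\eta)$ of $\mathcal A$.

\smallskip
\emph{The range $1\leq r\leq\ell$.} Here $\psi=0$ and $\eta^2e^r\leq\eta$. So $\log w$ and its first two derivatives are $O(\eta)$. The metric $g$ is obtained from $g_0$ by dividing $a_2$ by $w$. By (\ref{Data}), its data differ from those of $g_0$ by $O(\eta)$.

\smallskip
\emph{The range $\ell\leq r\leq T$.} Here $\psi=0$, $w=1+\eta^2e^r$ and $e^{-r}\leq\eta$. The function $u=w'/w=1-1/w$ takes values in $[0,1]$ and satisfies $u'=u(1-u)$. Therefore
\[h=(2,2-u,1)+O(\eta),\qquad h'=(0,-u(1-u),0)+O(\eta).\]
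Moreover, each of
\[n_1=\frac{w}{2\sinh r},\qquad n_2=\frac1{2w\sinh r},\qquad n_3=-\frac{2w\sinh r}{\cosh^22r}\]
is $O(e^{-r}+\eta^2)=O(\eta)$. So the data lie within $O(\eta)$ of the family (i).

\smallskip
\emph{The range $T\leq r\leq2T$.} Write
\[\frac{\cosh2r}{w\cosh r}=\eta^{-2}q,\qquad q=\frac{1+e^{-4r}}{(1+e^{-2r})(1+\eta^{-2}e^{-r})}.\]
Since $e^{-r}\leq e^{-T}=\eta^{1/\eta}\leq\eta^{10}$, the function $\log q$ and its first two derivatives are $O(\eta)$, and $\frac12\leq q\leq1$. By (\ref{Metric}),
\begin{align*}
\log a_2&=\log\cosh r+(1-\psi)(2\ell+\log q),\\
\log a_3&=\log\sinh r+(1-\psi)\log2.
\end{align*}
Both $\psi'$ and $\psi''$ are $O(1/T)$, and $\ell/T=\eta$. Hence
\[h=(2,1,1)+O(\eta),\qquad h'=O(\eta).\]
Further, $n_2=O(\eta^{-2}e^{-2r})$ and $n_3=O(e^{-2r})$ are both $O(\eta)$, while
\[0<n_1=2\coth(2r)\,\big(2\eta^{-2}q\big)^{\psi-1}\leq2\coth2r=2+O(\eta).\]
So the data lie within $O(\eta)$ of the family (ii). This proves the claim.

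\smallskip
The coefficients of $Q_z$ are polynomials in $z$, so they are Lipschitz on bounded sets. By the claim and Prop.~\ref{Curvature}, there is an absolute constant $C_0\geq10$ such that
\[-4-C_0\eta\leq\sec_g\leq-1+C_0\eta\]
everywhere. Take $\eta=\eps/C_0$. Then
\[2T=2C_0\,\eps^{-1}\log(C_0/\eps)\leq C_1\eps^{-1}\log\eps^{-1}\]
for an absolute constant $C_1$.
\end{proof}

\begin{remark}
For tube metrics in which $\Sigma$ is totally geodesic, the radius in Prop.~\ref{Tube} is optimal up to a constant and the logarithm. Suppose that $a_1(0)=a_2(0)>0$, $a_1'(0)=a_2'(0)=a_3(0)=0$, $a_3'(0)=2$, and that $-4-\eps\leq\sec\leq-1+\eps$ with $0\leq\eps\leq\frac12$. Since $P_i=-a_i''/a_i$, we have $(1-\eps)^2\leq a_i''/a_i\leq(2+\eps)^2$. Sturm comparison gives, for $r\geq1$,
\[n_1\leq\frac{\cosh((2+\eps)r)}{\sinh((2-2\eps)r)}\leq e^{3\eps r}\coth1<\tfrac43\,e^{3\eps r}.\]
The metric $g_{\mathbb C}$ has $n_1=2\coth2r>2$. So the two metrics can agree near a radius $r\geq1$ only if $\eps r>\frac18$. For $\eps=0$ this never happens.
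\end{remark}

\section{Closed manifolds}\label{SecClosed}

In this section we place the metric of Prop.~\ref{Tube} inside closed manifolds. We first divide a complex hyperbolic surface by a real structure, and then find surfaces with enough room for the tube.

\subsection{Quotients by real structures}

\begin{definition}
A \emph{real ball quotient} is a closed manifold $X=\Gamma\backslash\CH$, where $\Gamma$ is a group of holomorphic isometries acting freely, together with an antiholomorphic isometric involution $c$ of $X$ whose fixed set $\Sigma$ is not empty. We call it \emph{$R$-wide} if $d(p,\gamma p)>4R$ for all $p\in\CH$ and all $\gamma\in\Gamma\setminus\{1\}$.
\end{definition}

At a fixed point, the differential of $c$ is an antilinear isometric involution of $\mathbb C^2$. It preserves orientation and fixes a Lagrangian plane. So $\Sigma$ is a closed totally geodesic Lagrangian surface. In particular it has curvature $-1$, and $\chi(\Sigma)\leq-1$. Near $\Sigma$ the quotient $X/c$ is homeomorphic to a neighbourhood of the zero section in $E$. Thus $X/c$ is a closed connected oriented $4$-manifold.

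\begin{proposition}\label{Invariants}
For a real ball quotient, $Y=X/c$ satisfies $b_1(Y)=\frac12b_1(X)$ and
\[\chi(Y)=\frac{\chi(X)+\chi(\Sigma)}2,\qquad\sigma(Y)=\frac{\sigma(X)-\chi(\Sigma)}2.\]
Consequently $3\sigma(Y)-\chi(Y)=-2\chi(\Sigma)\geq2$.
\end{proposition}
\begin{proof}
These formulas are classical, and we recall the argument. The cohomology $H^*(Y;\mathbb R)$ is the $c$-invariant part of $H^*(X;\mathbb R)$. The Lefschetz number of the isometry $c$ equals $\chi(\Sigma)$, which gives the formula for $\chi(Y)$.

The map $c^*$ exchanges $H^{p,q}(X)$ and $H^{q,p}(X)$. So it has trace zero on $H^1$, on $H^3$ and on $H^{2,0}\oplus H^{0,2}$. The first of these facts gives $b_1(Y)$.

Let $t_+$ and $t_-$ be the traces of $c^*$ on the self-dual and the anti-self-dual harmonic forms. The complexification of the former space is spanned by $H^{2,0}\oplus H^{0,2}$ and the K\"ahler form, and $c^*$ changes the sign of the K\"ahler form. Hence $t_+=-1$. From $\chi(\Sigma)=2+t_++t_-$ we get $t_-=\chi(\Sigma)-1$. Therefore
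\[2\sigma(Y)=\sigma(X)+t_+-t_-=\sigma(X)-\chi(\Sigma).\]
The last assertion follows from Hirzebruch's proportionality $\chi(X)=3\sigma(X)$ \cite{Hi}.
\end{proof}

\begin{proposition}\label{Gluing}
Let $\eps\in(0,\frac14)$ and $R=1+C_1\eps^{-1}\log\eps^{-1}$. If $(X,c)$ is an $R$-wide real ball quotient, then $X/c$ has a smooth structure and a smooth negatively $(\frac14-\eps)$-pinched metric.
\end{proposition}
\begin{proof}
The preimage of $\Sigma$ in $\CH$ is the union of the fixed sets of the lifts of $c$. If a lift has a fixed point, its square is an element of $\Gamma$ with a fixed point. So the lift is an involution, and its fixed set is a totally geodesic plane. The normal exponential map of such a plane is a diffeomorphism onto $\CH$.

Let $c_1\neq c_2$ be lifts fixing points $p_1$ and $p_2$. Then $c_2c_1\in\Gamma\setminus\{1\}$, and
\[4R<d(p_1,c_2c_1p_1)=d(p_1,c_2p_1)\leq2\,d(p_1,p_2).\]
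So the open $R$-neighbourhoods of distinct planes are disjoint. It follows that $v\mapsto\exp(Jv)$ embeds $\{v\in T\Sigma\mid|v|<R\}$ into $X$. In these coordinates $c$ acts by $v\mapsto-v$.

By Example \ref{ExCH}, the $R$-neighbourhood of $\Sigma$ in $X/c$ is the disc bundle $\{r<R\}\subset E$ with the metric $g_{\mathbb C}$. Give it the smooth structure of $E$ and the metric of Prop.~\ref{Tube}. Away from $\Sigma$ this smooth structure agrees with that of $(X\setminus\Sigma)/c$, and for $r\geq R-1$ the metric is unchanged. We obtain a smooth metric on $X/c$ with $-4-\eps\leq\sec\leq-1+\eps$. It remains to note that $(1-\eps)/(4+\eps)\geq\frac14-\eps$.
\end{proof}

\subsection{Arithmetic examples}

Wide real ball quotients are supplied by congruence subgroups. The argument is standard, but we need to keep track of the Euler characteristic.

\begin{proposition}\label{Arithmetic}
There is an absolute constant $C_2$ such that for every $R\geq1$ there is an $R$-wide real ball quotient $X$ with $b_1(X)>0$ and $\chi(X)\leq e^{C_2R}$.
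\end{proposition}
\begin{proof}
Realize $\CH$ as the space of negative lines for the Hermitian form
\[H=|z_1|^2+|z_2|^2-\sqrt2\,|z_3|^2,\]
and let $o=[0:0:1]$. For $\gamma\in SU(H)$ we have $\cosh d(o,\gamma o)=|\gamma_{33}|$. Let $\mathcal O=\mathbb Z[\sqrt2,\sqrt{-1}]$, and let $\tau$ be its automorphism that fixes $\sqrt{-1}$ and negates $\sqrt2$. The form $H^\tau$ is positive definite. We use two facts about the group $\Lambda$ of matrices in $SU(H)$ with entries in $\mathcal O$:
\begin{enumerate}[label=(\alph*)]
\item $\Lambda$ is a cocompact lattice in $SU(H)$ (\cite{BHC});
\item some subgroup $\Lambda'\subset\Lambda$ of finite index has positive first Betti number (\cite{Ka}, see also \cite{BW} Ch.~VIII).
\end{enumerate}

The map $c\colon[z]\mapsto[\bar z]$ is an antiholomorphic isometric involution. It fixes $o$ and normalizes $\Lambda$. The first Betti number does not decrease on passing to a subgroup of finite index, so we may assume that $\Lambda'$ is normalized by $\Lambda$ and by $c$. For an integer $N\geq3$ put
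\[\Gamma_N=\{\gamma\in\Lambda'\mid\gamma\equiv1\bmod N\mathcal O\}.\]
This group is also normalized by $\Lambda$ and $c$. It lies in the principal congruence subgroup of level $N$ in $GL_{12}(\mathbb Z)$, so it is torsion free by Minkowski's lemma, and it acts freely on $\CH$. Hence $X_N=\Gamma_N\backslash\CH$ is a real ball quotient with $b_1(X_N)>0$. The index of $\Gamma_N$ in $\Lambda'$ is at most $|\mathcal O/N\mathcal O|^9=N^{36}$. As the Euler characteristic is proportional to the volume, $\chi(X_N)=O(N^{36})$.

Let $\gamma\in\Gamma_N\setminus\{1\}$ and write $\gamma_{33}=1+N\xi$ with $\xi\in\mathcal O$. Since $\gamma o\neq o$, we have $\xi\neq0$. The matrix $\gamma^\tau$ preserves the definite diagonal form $H^\tau$, so $|\gamma_{33}^\tau|\leq1$ and $|\xi^\tau|\leq2/N$. The norm $|\xi|^2|\xi^\tau|^2$ is a positive integer, so $|\xi|\geq N/2$. Thus
\[\cosh d(o,\gamma o)\geq N^2/2-1\geq N,\]
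and $d(o,\gamma o)\geq\log N$.

By (a) there is $D$ such that every point of $\CH$ lies within $D$ of the orbit $\Lambda o$. As $\Gamma_N$ is normal in $\Lambda$, its non-trivial elements move every point by at least $\log N-2D$. The least integer $N>e^{4R+2D}$ gives the required $X=X_N$.
\end{proof}

The main theorem follows by combining the last three propositions.

\begin{theorem}\label{Main}
There is an absolute constant $C$ such that for every $\eps\in(0,\frac14)$ there are closed connected oriented negatively $(\frac14-\eps)$-pinched $4$-manifolds $Y$, of arbitrarily large Euler characteristic, with
\[\frac{\sigma(Y)}{\chi(Y)}\geq\frac13+\eps^{C/\eps}.\]
\end{theorem}
\begin{proof}
Let $R=1+C_1\eps^{-1}\log\eps^{-1}$, take $(X,c)$ from Prop.~\ref{Arithmetic}, and put $Y=X/c$. By Prop.~\ref{Gluing}, $Y$ is negatively $(\frac14-\eps)$-pinched. In particular $\chi(Y)>0$. By Prop.~\ref{Invariants}, $\chi(Y)\leq\frac12\chi(X)$ and
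\[\frac{\sigma(Y)}{\chi(Y)}-\frac13=\frac{3\sigma(Y)-\chi(Y)}{3\chi(Y)}\geq\frac4{3\chi(X)}\geq e^{-C_2R}.\]
Since $\eps^{-1}\log\eps^{-1}\geq1$, the last expression is at least $\eps^{C/\eps}$ with $C=C_2(1+C_1)$.

Finally $b_1(Y)>0$, so $Y$ has connected cyclic covers of every degree. They have the same pinching and the same ratio $\sigma/\chi$, and their Euler characteristics are unbounded.
\end{proof}

\begin{corollary}\label{Threshold}
Let $0<\delta\leq1$. The inequality $\chi\geq3|\sigma|$ holds for all closed oriented negatively $\delta$-pinched $4$-manifolds if and only if $\delta\geq\frac14$.
\end{corollary}
\begin{proof}
For $\delta\geq\frac14$ this is Ville's theorem \cite{V1}. For $\delta<\frac14$ apply Thm.~\ref{Main} with $\eps=\frac14-\delta$.
\end{proof}

\begin{corollary}\label{Ring}
For every $\delta\in(0,\frac14)$ there are a closed oriented negatively $\delta$-pinched $4$-manifold $Y$ and a number $\delta'<\frac14$ with the following property. No closed oriented $4$-manifold with the real cohomology ring of a finite cover of $Y$ is negatively $\delta'$-pinched.
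\end{corollary}
\begin{proof}
Take $Y$ from Thm.~\ref{Main}. The right hand side of (\ref{Upper}) is continuous and equals $\frac13$ at $\frac14$. So $\rho(\delta')<\sigma(Y)/\chi(Y)$ for some $\delta'<\frac14$. The ratio $|\sigma|/\chi$ is determined by the real cohomology ring and is unchanged in finite covers.
\end{proof}

\end{document}
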